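\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\colnorm}[1]{\left\| #1 \right\|_{1\to 2}}
\newcommand{\ptrace}[1]{\mathsf{Tr}_p(#1)}
\newcommand{\counting}{\mathsf{count}}

\title{A Short Proof of the Group Algebra Bound for Differentially Private Continual Observation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Releasing weighted prefix sums under continual observation is a building block of differentially private learning. The accuracy of the matrix mechanism for this task depends on how well a lower-triangular Toeplitz matrix $M_f$ can be factored. Henzinger and Upadhyay (SODA 2025) showed that, for every real weight function $f$, one can efficiently find $M_f=LR$ with $L$ lower-triangular and with cost bounded by the mean modulus of the weight polynomial on the $2n$-th roots of unity. Their proof builds complex rectangular factors, then makes them real, and then makes the left one triangular.

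In this paper, we prove their theorem without any intermediate factors. We place $M_f$ in the off-diagonal block of an explicit real symmetric matrix, which is positive semidefinite because $(a-b)^2\ge 0$. Its Cholesky factor contains both $L$ and $R$. The identity $M_f=LR$ and the bounds on the two factors are then three blocks of a single matrix equation.
\end{abstract}

\maketitle

\section{Introduction}
Private training algorithms repeatedly publish weighted sums of the gradients seen so far~\cite{DMRST22,Pil25}. The underlying task is the \emph{weighted continual sums problem}: numbers $x_1,\dots,x_n$ arrive one by one, and at time $t$ a differentially private estimate of $\sum_{i\le t}f(t-i)x_i$ is due, where $f$ is a public \emph{weight function}. The case $f\equiv1$, known as \emph{continual counting}, goes back to Dwork, Naor, Pitassi, and Rothblum~\cite{DNPR10} and to Chan, Shi, and Song~\cite{CSS11}. Decaying weights were studied by Bolot, Fawaz, Muthukrishnan, Nikolov, and Taft~\cite{BFMNT13} and by Henzinger, Upadhyay, and Upadhyay~\cite{HUU24}.

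Henzinger and Upadhyay~\cite{HU25} handled arbitrary real weights with their \emph{group algebra factorization}. Their proof has three stages.
\begin{enumerate}
\item \textbf{Complex factors.} The workload is embedded in a $2n\times2n$ group-pattern (circulant) matrix, and a square root of that matrix is built from complex square roots of its eigenvalues. The product and the row and column norms are computed from sums over roots of unity.
\item \textbf{Real factors.} Real and imaginary parts are stacked, which raises the inner dimension to $4n$. The product and the norms are checked again.
\item \textbf{A triangular factor.} An orthogonal change of basis, following Denisov, McMahan, Rush, Smith, and Thakurta~\cite{DMRST22}, makes the left factor lower-triangular. The product and the norms are checked a third time.
\end{enumerate}
Later work shortens parts of this route for $f\equiv 1$. Henzinger, Kalinin, and Upadhyay showed that the complex factors are then already real~\cite{HKU25a}, and they rewrote them using the discrete Fourier matrix~\cite[Lemma~10]{HKU25b}. The Fourier form extends to every $f$. Followed by stages (2) and (3), it gives the shortest earlier proof that we know of.

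We replace all three stages by one inequality and one Cholesky decomposition. The proof uses no circulant embedding, no diagonalization, no complex square roots, and no change of basis.

\subsection{Problem Statement.}
Fix $n\ge1$ and $f:\mathbb N\to\real$, where $\mathbb N=\{0,1,2,\dots\}$. The exact answers on a stream $x\in\real^n$ form the vector $M_fx$, where for $1\le i,j\le n$
\[
M_f[i,j]=\begin{cases}f(i-j)& i\ge j,\\ 0& i<j.\end{cases}
\]
The \emph{matrix mechanism}~\cite{LMHMR15} writes $M_f=LR$, adds Gaussian noise to $Rx$, and multiplies the result by $L$. Its error depends on the rows of $L$ and the columns of $R$. For $p\in[2,\infty]$, the \emph{generalized $p$-trace} $\ptrace{L}$ is the $\ell_p$-norm of the vector of Euclidean row norms of $L$. We write $\colnorm{R}$ for the largest Euclidean norm of a column of $R$. The \emph{factorization norms} are
\[
\gamma_{(p)}(M)=\inf\left\{\ptrace{L}\colnorm{R}: M=LR\right\},
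\]
with the customary names $\gamma_{\mathrm F}=\gamma_{(2)}$ and $\gamma_2=\gamma_{(\infty)}$.

\subsection{Main Result.}
Let $\omega=e^{\pi\iota/n}$, where $\iota^2=-1$, and put
\[
m_f(z)=\sum_{d=0}^{n-1}f(d)z^d
\qquad\text{and}\qquad
\mu=\frac1{2n}\sum_{k=0}^{2n-1}\bigl|m_f(\omega^k)\bigr|.
\]
We prove the following statement, which contains Theorem~1.1 of Henzinger and Upadhyay~\cite{HU25}. Running times count exact arithmetic operations, comparisons, and real square roots, with $\omega$ given.

\begin{theorem}\label{thm:main}
For every $f:\mathbb N\to\real$ and $n\ge1$, Algorithm~\ref{alg:factor} computes in $O(n^3)$ operations matrices $L,R\in\real^{n\times n}$ such that $M_f=LR$ and $L$ is lower-triangular. Every row of $L$ has Euclidean norm $\sqrt\mu$, and every column of $R$ has Euclidean norm at most $\sqrt\mu$. Hence, for all $p\in[2,\infty]$,
\begin{equation}\label{eq:main}
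\gamma_{(p)}(M_f)\le\ptrace{L}\colnorm{R}\le n^{1/p}\mu
=\frac{1}{2n^{1-1/p}}\sum_{k=0}^{2n-1}\bigl|m_f(\omega^k)\bigr|.
\end{equation}
The cases $p=\infty$ and $p=2$ read $\gamma_2(M_f)\le\mu$ and $\gamma_{\mathrm F}(M_f)\le\sqrt n\,\mu$.
\end{theorem}

Section~\ref{sec:further} shows that our factors are those of~\cite{HU25} up to signs, that $R$ is also lower-triangular, and that $L$ alone can be computed in $O(n^2)$ operations.

\begin{remark}[Origin of the ideas]
The bound is due to~\cite{HU25}, and our ingredients are classical. The description of $\gamma_2$ by positive semidefinite block matrices goes back to Haagerup~\cite{Haa80}; see Bansal and Nikolov~\cite[Section~7.2.2]{BN26} for how factors are read from such a matrix. Bounding $\gamma_2(C)$ through the matrix absolute value $|C|$ is familiar from Mathias~\cite{Mat93} and Davidson and Donsig~\cite{DD07}. Our matrix $S$ below is a corner of $|C|$ for the circulant extension $C$ of $M_f$, although we never use this. Fourier bounds for Toeplitz Schur multipliers appear in Bennett~\cite{Ben77}. In privacy, noise is shaped by the moduli of Fourier coefficients in Fawaz, Muthukrishnan, and Nikolov~\cite{FMN13}; see also Lebeda, Nikolov, and Tang~\cite{LNT25}. Our contribution is only the shorter route: the block matrix can be written down and checked directly, and its Cholesky factor gives every assertion of the theorem at once.
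\end{remark}

\begin{remark}[Continual counting]
For $f\equiv1$, summing the geometric series gives
\[
\mu=\frac12+\frac1{2n}\sum_{\ell=1}^n\csc\frac{(2\ell-1)\pi}{2n},
\]
the bound of Mathias~\cite{Mat93}. For this particular matrix, better factorizations are now known~\cite{HKU25b}, and Henzinger, Kalinin, Upadhyay, and Upadhyay~\cite{HKUU26} determined $\gamma_2$ up to an additive $o(1)$. Those results do not cover general weights.
\end{remark}

\subsection{Differentially Private Continual Observation.}
Two streams in $[-\Delta,\Delta]^n$ are \emph{neighboring} if they differ in at most one entry. An algorithm $\mathsf A$ is \emph{$(\epsilon,\delta)$-differentially private} if $\Pr[\mathsf A(x)\in B]\le e^\epsilon\Pr[\mathsf A(x')\in B]+\delta$ for all neighboring $x,x'$ and all measurable $B$. Its $\ell_p$-error is
\[
\mathsf{err}_{\ell_p}(\mathsf A)=\max_x\left(\E\norm{\mathsf A(x)-M_fx}_p^p\right)^{1/p}.
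\]
Call $\sigma$ \emph{admissible} if adding $N(0,\sigma^2\mathbb I_n)$ to $h(x)$ is $(\epsilon,\delta)$-differentially private for every $\real^n$-valued function $h$ with $\norm{h(x)-h(x')}_2\le2\Delta$ on neighboring streams. The usual analysis of the matrix mechanism turns Theorem~\ref{thm:main} into the following guarantee.

\begin{theorem}\label{thm:dp}
For every $f:\mathbb N\to\real$ and every admissible $\sigma$, there is an efficient $(\epsilon,\delta)$-differentially private continual release algorithm $\mathsf A$ whose error at each time step has distribution $N(0,\sigma^2\mu^2)$. It satisfies $\mathsf{err}_{\ell_p}(\mathsf A)\le\sigma\sqrt p\,n^{1/p}\mu$ for all $p\in[2,\infty)$.
\end{theorem}

The corresponding consequence in~\cite[Theorem~1.2]{HU25} is stated with $\min\{\sqrt p,\sqrt{\ln n}\}$ in place of $\sqrt p$. The two factors agree for $p\le\ln n$. We do not claim the minimum for all $p$, because for fixed $n$ the $\ell_p$-error of nonzero Gaussian noise is unbounded as $p\to\infty$.

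\section{Preliminaries}
The proof of Theorem~\ref{thm:main} uses two textbook facts, Facts~\ref{fact:roots} and~\ref{fact:cholesky}. We include their proofs.

\subsection{Roots of Unity.}
We write $\E_z$ for the average over $z\in\{1,\omega,\dots,\omega^{2n-1}\}$. Thus $\mu=\E_z|m_f(z)|$.

\begin{fact}\label{fact:roots}
If $r$ is an integer with $0<|r|<2n$, then $\E_z[z^r]=0$.
\end{fact}
\begin{proof}
Replacing $z$ by $\omega z$ leaves the average unchanged and multiplies it by $\omega^r\ne1$.
\end{proof}

\subsection{Matrices.}
A real symmetric matrix $K$ is \emph{positive semidefinite} if $w^\top Kw\ge0$ for all real vectors $w$. It may be singular.

\begin{fact}[Cholesky decomposition]\label{fact:cholesky}
Given a positive semidefinite $K\in\real^{N\times N}$, one can compute in $O(N^3)$ operations a lower-triangular $T\in\real^{N\times N}$ with $K=TT^\top$.
\end{fact}
\begin{proof}
Write $K=\left(\begin{smallmatrix}a&b^\top\\ b&C\end{smallmatrix}\right)$ with a scalar $a\ge0$. If $a=0$, semidefiniteness forces $b=0$, and we put $c=0$. Otherwise put $c=b/\sqrt a$. Testing $K$ on the vectors $(0,v)$, respectively $(-b^\top v/a,\,v)$, shows that $C-cc^\top$ is positive semidefinite. Decompose it recursively as $T_1T_1^\top$ and take $T=\left(\begin{smallmatrix}\sqrt a&0\\ c&T_1\end{smallmatrix}\right)$. Each of the $N$ rounds costs $O(N^2)$ operations.
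\end{proof}

\subsection{Differential Privacy.}
The next fact is relevant only to Theorem~\ref{thm:dp}.

\begin{fact}[{Dwork and Roth~\cite[Proposition~2.1 and Theorem~A.1]{DR14}}]\label{fact:dp}
Post-processing preserves $(\epsilon,\delta)$-differential privacy. For $0<\epsilon,\delta<1$, every $\sigma>\frac{2\Delta}{\epsilon}\sqrt{2\ln(1.25/\delta)}$ is admissible.
\end{fact}

\section{Our Techniques}
Earlier proofs give coordinates for the rows of $L$ and the columns of $R$, and then change these coordinates until they are real and triangular. But the product $LR$ and the norms in Theorem~\ref{thm:main} depend only on the inner products among these $2n$ vectors. We therefore prescribe the inner products and let the Cholesky decomposition choose the coordinates.

\subsection{The Construction.}
Our starting point is the formula
\begin{equation}\label{eq:M}
M_f[i,j]=\E_z\bigl[m_f(z)\,z^{j-i}\bigr]\qquad(1\le i,j\le n).
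\end{equation}
Indeed, the right side is $\sum_{d=0}^{n-1}f(d)\,\E_z[z^{d+j-i}]$, and $|d+j-i|<2n$. By Fact~\ref{fact:roots}, only the term $d=i-j$ survives, and there is no such term when $i<j$.

Replacing $m_f$ by its modulus, we define
\begin{equation}\label{eq:K}
S[i,j]=\operatorname{Re}\,\E_z\bigl[\,|m_f(z)|\,z^{j-i}\bigr]\quad(1\le i,j\le n)
\qquad\text{and}\qquad
K=\begin{pmatrix}S&M_f\\ M_f^\top&S\end{pmatrix}.
\end{equation}
The matrix $K$ is real and symmetric, and all its diagonal entries equal $\mu$.

\begin{algorithm}[ht]
\caption{\textsc{Cholesky-Factor}}\label{alg:factor}
\begin{algorithmic}[1]
\Require Weights $f(0),\dots,f(n-1)\in\real$.
\Ensure $L,R\in\real^{n\times n}$ with $LR=M_f$ and $L$ lower-triangular.
\State Form the matrix $K$ in \eqref{eq:K} and compute $K=TT^\top$ by Fact~\ref{fact:cholesky}.
\State Split $T=\left(\begin{smallmatrix}L&0\\ R^\top&D\end{smallmatrix}\right)$ into $n\times n$ blocks and \textbf{return} $L$ and $R$.
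\end{algorithmic}
\end{algorithm}

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{the main theorem}.}
For $u,v\in\real^n$, put $U=\sum_iu_iz^i$ and $V=\sum_jv_jz^j$. Since $\overline z=z^{-1}$, equations \eqref{eq:M} and \eqref{eq:K} give
\begin{align*}
\begin{pmatrix}u\\ v\end{pmatrix}^{\!\top}K\begin{pmatrix}u\\ v\end{pmatrix}
&=\E_z\Bigl[\,|m_f(z)|\bigl(|U|^2+|V|^2\bigr)+2\operatorname{Re}\bigl(m_f(z)\,\overline UV\bigr)\Bigr]\\
&\ge\E_z\Bigl[\,|m_f(z)|\bigl(|U|-|V|\bigr)^2\Bigr]\ \ge\ 0 .
\end{align*}
So $K$ is positive semidefinite, and Fact~\ref{fact:cholesky} applies. The block $L$ is lower-triangular because $T$ is, and $K=TT^\top$ reads
\begin{equation}\label{eq:blocks}
\begin{pmatrix}S&M_f\\ M_f^\top&S\end{pmatrix}
=\begin{pmatrix}LL^\top&LR\\ R^\top L^\top&R^\top R+DD^\top\end{pmatrix}.
\end{equation}
The upper right block says that $M_f=LR$. The diagonal of the upper left block says that each row of $L$ has squared norm $\mu$. The diagonal of the lower right block says that each column of $R$ has squared norm at most $\mu$. Hence $\ptrace L=n^{1/p}\sqrt\mu$ and $\colnorm R\le\sqrt\mu$, which gives \eqref{eq:main}. Forming $K$ and decomposing it take $O(n^3)$ operations. \qed

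\subsection{Further Properties of the Factors.}\label{sec:further}
Nothing in this subsection is needed for Theorem~\ref{thm:main}. If $M_f=0$, then $\mu=0$ and $L=R=0$, so we assume $M_f\ne0$.

\begin{lem}\label{lem:pd}
The matrix $S$ is positive definite. Consequently $L$ is invertible and $R=L^{-1}M_f$ is lower-triangular.
\end{lem}
\begin{proof}
For $u\ne0$, the polynomial $m_f(z)\sum_iu_iz^{i-1}$ is nonzero and has degree at most $2n-2$. It therefore cannot vanish at all the $2n$-th roots of unity, so $u^\top Su=\E_z[\,|m_f(z)|\,|U|^2]>0$. The rest follows from $S=LL^\top$ and $M_f=LR$, since $L^{-1}$ and $M_f$ are lower-triangular.
\end{proof}

\begin{remark}[Relation to the group algebra factors]
The complex left factor in~\cite{HU25} is $\widetilde L[i,t]=\E_z[\sqrt{m_f(z)}\,z^{t-i}]$ for $1\le t\le2n$. Parseval's identity gives $\operatorname{Re}(\widetilde L\widetilde L^*)=S$. This is the Gram matrix of the rows of $(\operatorname{Re}\widetilde L\ \ \operatorname{Im}\widetilde L)$, so the square lower-triangular factor $L'$ that Gram--Schmidt produces from those rows satisfies $L'L'^\top=S$. Then $L^{-1}L'$ is orthogonal and triangular, hence diagonal with entries $\pm1$. Thus the two factorizations agree up to the signs of the columns of $L$ and of the matching rows of $R$.
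\end{remark}

\begin{remark}[Running time]
The algorithm of Section~\ref{sec:dp} needs only $L$ and $\mu$. The matrix $S$ is Toeplitz, so it can be formed in $O(n^2)$ operations. The Bareiss algorithm computes the Cholesky factor of a positive definite $n\times n$ Toeplitz matrix in $O(n^2)$ operations~\cite{BBHS95}. By Lemma~\ref{lem:pd}, it applies to $S$ and yields $L$.
\end{remark}

\section{A Differentially Private Continual Release Algorithm}\label{sec:dp}
\begin{proof}[Proof of Theorem~\ref{thm:dp}]
If $\mu=0$, then $M_f=0$ and the algorithm outputs zeros. Otherwise take $L$ and $R$ from Theorem~\ref{thm:main}. At time $t$, draw and store an independent $g_t\sim N(0,1)$, and output
\[
\sum_{i\le t}f(t-i)x_i+\sigma\sqrt\mu\,\sum_{i\le t}L[t,i]\,g_i .
\]
As $L$ is lower-triangular, the vector of outputs is $\sqrt\mu\,L\bigl(h(x)+\sigma g\bigr)$ with $h(x)=Rx/\sqrt\mu$. The columns of $R/\sqrt\mu$ have norm at most $1$, so $\norm{h(x)-h(x')}_2\le2\Delta$ on neighboring streams. Privacy follows from the admissibility of $\sigma$ and post-processing.

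Each row of $L$ has norm $\sqrt\mu$, so the error at each time has distribution $N(0,\sigma^2\mu^2)$. Therefore $\mathsf{err}_{\ell_p}(\mathsf A)=\sigma n^{1/p}\mu\,(\E|g_1|^p)^{1/p}$. Let $k=\lceil p/2\rceil\le p$. The AM--GM inequality gives $\E\, g_1^{2k}=1\cdot3\cdots(2k-1)\le k^k$, and so $(\E|g_1|^p)^{1/p}\le(\E\, g_1^{2k})^{1/(2k)}\le\sqrt p$.
\end{proof}

\section{Conclusion and Open Problems}
The group algebra factorization is the first block column of the Cholesky factor of one explicit real matrix, and its analysis reduces to checking that this matrix is positive semidefinite. Like the original construction, ours depends on $n$, here through the roots of unity in \eqref{eq:K}. It therefore does not address the question, raised in~\cite{HU25}, of matching the bound when the length of the stream is unknown.

\end{document}
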